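\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{cor}[Theo]{Corollary}
\newtheorem{prop}[Theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[Theo]{Definition}
\theoremstyle{remark}
\newtheorem{Rema}[Theo]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Axisymmetric Boussinesq system without decay]
{Global regularity of the axisymmetric Navier-Stokes-Boussinesq system without decay at infinity}
\author{Claude}
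\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the three-dimensional Navier-Stokes-Boussinesq system with zero diffusivity is globally well-posed for axisymmetric swirl-free data which need not decay at infinity. The density is any element of $L^3+L^\infty$. The velocity is any element of the same space plus a H\"older field, which may grow like $|x|^\sigma$ with $\sigma<1$. In particular all bounded data are allowed. Uniqueness holds up to a change of frame, and it fails for $\sigma=1$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We consider a viscous incompressible fluid driven by the buoyancy of a density that it transports:
\begin{equation}\label{bs}
\left\{\begin{array}{l}
\partial_t v+v\cdot\nabla v-\Delta v+\nabla p=\rho e_z,\qquad (t,x)\in\RR_+\times\RR^3,\\
\partial_t\rho+v\cdot\nabla\rho=0,\\
\Div v=0,\\
v_{|t=0}=v_0,\quad \rho_{|t=0}=\rho_0.
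\end{array}\right.
\end{equation}
For $\rho_0=0$ these are the Navier-Stokes equations. We work with large data having a special geometry. In cylindrical coordinates $(r,\theta,z)$, a function is called \emph{axisymmetric} if it depends only on $(r,z)$, and a vector field is called axisymmetric if it has the form $v^r(r,z)e_r+v^z(r,z)e_z$. Thus the absence of swirl is part of the definition. For such flows the vorticity is $\omega=\omega_\theta e_\theta$, and $\Gamma:=\omega_\theta/r$ solves
\begin{equation}\label{Gam}
\partial_t\Gamma+v\cdot\nabla\Gamma-\Big(\Delta+\frac2r\partial_r\Big)\Gamma=-\frac{\partial_r\rho}{r}.
\end{equation}
When $\rho=0$ the Lebesgue norms of $\Gamma$ do not increase. This is the basis of the global results of Ladyzhenskaya \cite{La} and Ukhovskii and Yudovich \cite{UY}, extended to $H^{1/2}$ by Abidi \cite{A}.

For \eqref{bs} one has to handle the source term of \eqref{Gam}, which is singular on the axis $(Oz)$. Abidi, Hmidi and Keraani \cite{AHK} proved global well-posedness for $v_0\in H^1$, $\omega_0/r\in L^2$ and $\rho_0\in L^2\cap L^\infty$, provided that the support of $\rho_0$ avoids the axis and is bounded in the vertical direction. Hmidi and Rousset \cite{HR} removed the conditions on the support, for $\rho_0\in L^2\cap B^0_{3,1}$ or $\rho_0\in L^2\cap L^m$, $m>3$. Houamed and Zerguine \cite{HZ} reached $v_0\in H^{1/2}\cap\dot B^0_{3,1}$ and $\rho_0\in L^2\cap \dot B^0_{3,1}$. Li \cite{Li} improved the growth in time of the bounds of \cite{HR}.

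All these results rest on the energy inequality, and they require the density to be square integrable, up to an additive constant. This excludes, for example, two layers of fluid separated by an unbounded interface, or a perturbation of the profile $\tanh z$. Global regularity without decay is mostly known in dimension two. We refer to \cite{GMS,Z} for the Navier-Stokes equations, to \cite{ST} for the Boussinesq system with heat diffusion, and to \cite{Se,CK,CoKo} for the Euler equations. For the three-dimensional Navier-Stokes equations, Kwon and Tsai \cite{KT} construct global weak solutions when the oscillation of the data decays. Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL} obtain regular axisymmetric solutions in weighted $L^2$ spaces. Their weights depend only on $r$, so that decay in $z$ is still needed.

Here we remove every decay assumption, both on the density and on the velocity. Fix $\sigma\in(0,1)$. Let $\dot C^\sigma$ be the space of functions, not necessarily bounded, with $[f]_\sigma:=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\sigma<\infty$. We set
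$$
\cL^q:=L^q+L^\infty,\qquad \cX:=\cL^3+\dot C^\sigma,\qquad
V(t,\ell):=\sup_{|x-y|\le\ell}|v(t,x)-v(t,y)|.
$$
It is natural to allow unbounded velocities even for a fluid initially at rest, because the Leray projection of a bounded field may grow logarithmically at infinity.

Without decay, \eqref{bs} is invariant under the changes of frame
\begin{equation}\label{gal}
(v,\rho)(t,x)\longmapsto\big(v(t,x+\xi(t))-\dot\xi(t),\ \rho(t,x+\xi(t))\big),\qquad \xi\in C^1,
\end{equation}
which preserve the data when $\xi(0)=\dot\xi(0)=0$. To select a frame we fix a radial function $\varphi\in C_c^\infty(B(0,1))$ with $\varphi\ge0$ and $\int\varphi=1$.

\begin{defi}\label{def}
A \emph{solution} is a pair $(v,\rho)\in C(\RR_+;\mathcal S')$ satisfying \eqref{bs} in the sense of distributions, for some distribution $p$, such that $v$ is continuous on $(0,\infty)\times\RR^3$ and
$$
v\in L^\infty_{\rm loc}(\RR_+;\cX),\quad \rho\in L^\infty_{\rm loc}(\RR_+;\cL^3),\quad
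\sqrt t\,V(t,1)\in L^\infty_{\rm loc}(\RR_+),\quad\lim_{t\to0}\sqrt t\,V(t,1)=0 .
$$
It is \emph{normalized} if $\int\varphi\, v(t)\,dx$ does not depend on $t$.
\end{defi}

No symmetry is assumed in this definition, and nothing is required of the pressure. The condition on $V$ is the analogue of Kato's condition \cite{Ka}. Any solution is normalized by \eqref{gal} with $\dot\xi=(\varphi*v)(t,\xi)-\int\varphi v_0$ and $\xi(0)=0$.

\begin{Theo}\label{thm1}
Let $0<\sigma<1$. Let $v_0\in L^3+L^\infty+\dot C^\sigma$ be an axisymmetric divergence-free vector field and $\rho_0\in L^3+L^\infty$ an axisymmetric function. Then \eqref{bs} has exactly one global normalized solution. It is axisymmetric, $v(t)$ is log-Lipschitz for $t>0$, and $\rho$ is transported by the flow of $v$. The quantity
$$
\mathcal R(t):=\sup_{\ell\ge1}\ell^{-\sigma}V(t,\ell)+\sup_{x\in\RR^3}\Big\|\frac{\omega}{r}(t)\Big\|_{L^2(B(x,1))}
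$$
is locally bounded on $(0,\infty)$, and
$$
\mathcal R(t)\le\exp\exp(C_0t^{3/2})\qquad\text{for }t\ge1,
$$
where $C_0$ depends on $\sigma$ and on the data. If $\rho_0\in L^m+L^\infty$ for some $m>3$, the same two assertions hold for $\|\nabla v(t)\|_{L^\infty}$.
\end{Theo}

Since $L^q\subset\cL^3$ for $q\ge3$, we obtain in particular the following statement.

\begin{cor}
For all $q,m\in[3,\infty]$, the system \eqref{bs} has a unique global normalized solution for axisymmetric data $(v_0,\rho_0)\in L^q\times L^m$ with $\Div v_0=0$. If $m>3$, the velocity is Lipschitz on $\RR^3$ at all positive times. This applies to $\rho_0=c_1\mathbf 1_\Omega+c_2\mathbf 1_{\RR^3\setminus\Omega}$ for every measurable set $\Omega$ invariant under the rotations about $(Oz)$.
\end{cor}

\begin{Rema}
(1) All the data treated for \eqref{bs} in \cite{AHK,HR,HZ} satisfy the assumptions of Theorem \ref{thm1}. To our knowledge, the case of bounded velocities is new even for $\rho_0=0$.

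(2) The range $\sigma<1$ is optimal. For any smooth function $a$, the classical potential flow $v=a(t)(x_1,x_2,-2z)$, with $\rho=0$, solves \eqref{bs}, is axisymmetric and is normalized. So for linear growth uniqueness fails, and some solutions blow up in finite time.

(3) We do not claim that the double exponential is optimal; much better bounds hold for finite energy \cite{HR,Li}. Densities which grow at infinity are not treated.
\end{Rema}

Let us describe the proof. The energy and the $L^2$ norm of $\Gamma$ are both infinite, and there is no maximum principle for \eqref{Gam} because of the source. We use no energy inequality, not even a local one. We estimate $\Gamma$ in $L^2$ on boxes of large size $L$ which travel with the fluid. As in \cite{AHK}, the source costs $\int\rho^2/r^2$, and this integral diverges only logarithmically at the axis when $\rho$ is bounded. Outside the tube $r\le L^{-1/2}$ it is of order $L\log L$. Inside the tube the local Reynolds number is at most one, and the source can be absorbed in a local version of the corrector introduced in \cite{HR}. The Biot-Savart law, in a logarithmic form like that of Brezis and Gallouet \cite{BG}, then bounds the contribution of the scales below $L$ to $V(t,L)$ by $L\log L$. The scales above $L$ are estimated from the velocity equation, following an idea of Serfati \cite{Se}. The size of the boxes is adapted to the time interval, as in \cite{Z}: it must exceed the relative displacement of the particles. This leads to
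$$
\dot L\approx L\log L,
$$
whose solutions are global. A higher power of the logarithm would not be enough.

Section 2 collects notation and facts of Littlewood-Paley theory. In Section 3 we study the system along the flow. The a priori estimates are proved in Section 4, and Theorem \ref{thm1} in Section 5.

\section{Preliminaries}

We write $X\lesssim Y$ for $X\le CY$. Unless otherwise stated, the positive constants $C$ and $c$ depend only on $\sigma$ and on fixed cut-off functions. We set $\jp x=1+|x|$, $\varphi_\ell=\ell^{-3}\varphi(\cdot/\ell)$, $\cN(x)=1/(4\pi|x|)$ and
$$
\mu(\ell):=\ell\big(1+\log^+(1/\ell)\big).
$$
The function $\mu$ is nondecreasing and satisfies $\mu(ab)\le\mu(a)\mu(b)$.

We equip $\cL^q$ with the norm
$$
\|f\|_q:=\sup_{|E|\le1}\|f\|_{L^q(E)},
$$
and keep the notation $\|f\|_{L^q}$ for the Lebesgue norm. Cutting $f$ at the height $\|f\|_q$ gives $f=f_1+f_2$ with $\|f_1\|_{L^q},\|f_2\|_{L^\infty}\le\|f\|_q$. The norms $\|\cdot\|_q$ increase with $q$, satisfy H\"older's inequality and are invariant under measure-preserving homeomorphisms. Convolution with an integrable function is bounded for them. With $k_j(y):=2^{3j}(1+2^j|y|)^{-6}$, Young's inequality gives
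\begin{equation}\label{young}
\|k_j*f\|_q\lesssim(1+2^j)^{\frac3m-\frac3q}\|f\|_m,\qquad 1\le m\le q\le\infty,\quad j\in\ZZ .
\end{equation}
On $\cX$ we use the seminorm $\|v\|_\cX:=\inf\{\|a\|_3+[b]_\sigma:\ v=a+b\}$.

Let $\Delta_j$, $j\in\ZZ$, be the homogeneous dyadic blocks with radial symbols, and $S_0=\mathrm{Id}-\sum_{j\ge0}\Delta_j$; see \cite[Chapter 2]{BCD}. The Bernstein inequalities for derivatives hold in $\cL^q$, and \eqref{young} holds with $\Delta_jf$ in place of $k_j*f$. For $v\in\cX$ we always write
$$
w:=S_0v,\qquad h:=v-w,\qquad b_j:=\|\Delta_jv\|_\infty .
$$
We have $b_j\lesssim2^{-j\sigma}\|v\|_\cX$ for $j<0$ and $b_j\lesssim 2^j\|v\|_\cX$ for $j\ge0$. Hence, in $\mathcal S'$,
\begin{equation}\label{series}
v=\int\varphi v+\sum_{j\in\ZZ}\Big(\Delta_jv-\int\varphi\,\Delta_jv\Big).
\end{equation}
Indeed the series converges, and the two sides differ by a polynomial with sublinear growth and zero mean against $\varphi$. The usual description of H\"older spaces gives
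$$
\|\nabla w\|_\infty+[w]_\sigma\lesssim\sup_{j<0}2^{j\sigma}b_j,\qquad \|v\|_\cX\approx\|h\|_3+\sup_{j<0}2^{j\sigma}b_j .
$$
The oscillation satisfies
\begin{equation}\label{subadd}
|v(x)-v(y)|\le(1+|x-y|/\ell)\,V(\ell).
\end{equation}
From this and the Bernstein inequalities,
\begin{equation}\label{osc}
\begin{gathered}
b_j\lesssim V(2^{-j}),\qquad \|h\|_\infty+\|\nabla w\|_\infty+\|\nabla^2w\|_\infty\lesssim V(1),\\
V(\ell)\lesssim\ell\|\nabla w\|_\infty+\sum_{j\ge0}\min(1,2^j\ell)\,b_j .
\end{gathered}
\end{equation}
In particular, for every solution and every $T>0$ there is $C_T$ such that
\begin{equation}\label{growth}
|h(t,x)|\le C_T\,t^{-1/2},\qquad |w(t,x)|\le C_T\jp x^\sigma,\qquad 0<t\le T.
\end{equation}

Finally, let $K_{j,\tau}$ be the kernel of $e^{\tau\Delta}\Delta_j\mathcal P$, where $\mathcal P$ is the Leray projector. Rescaling and integrating by parts in the Fourier integral, as in \cite[Lemma 2.4]{BCD}, we get for all $n,N\ge0$
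\begin{equation}\label{kernel}
|\nabla^nK_{j,\tau}(y)|\le C_{n,N}\,2^{jn}e^{-c\tau4^j}(1+2^j|y|)^{-N}k_j(y).
\end{equation}
Similarly $\|e^{\tau\Delta}\Delta_jf\|_q\lesssim e^{-c\tau4^j}\|\Delta_jf\|_q$.

\section{Study of the system along the flow}

In this section $(v,\rho)$ is any solution in the sense of Definition \ref{def}. Since only differences of velocities are under control, we write the Duhamel formula in a moving frame. Such frames are a standard tool for equations with an unbounded drift; see for instance \cite{CV}.

\begin{lem}\label{duh}
Let $0\le t'<t$, $j\in\ZZ$ and $\xi\in C^1([t',t];\RR^3)$. Then
\begin{multline}\label{duh1}
\Delta_jv(t,\xi(t))=\big(e^{(t-t')\Delta}\Delta_jv(t')\big)(\xi(t'))\\
+\int_{t'}^tK_{j,t-s}*\big(\rho e_z-(v-\dot\xi(s))\cdot\nabla v\big)(s,\xi(s))\,ds,
\end{multline}
and the integral is bounded by
\begin{equation}\label{duh2}
C\int_{t'}^te^{-c(t-s)4^j}\,k_j*\big(2^j|v-\dot\xi(s)|^2+|\rho|\big)(s,\xi(s))\,ds .
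\end{equation}
If $t'>0$ and $\xi$ is a trajectory of $v$, then
\begin{multline}\label{duh3}
|\Delta_jv(t,\xi(t))|\lesssim e^{-c(t-t')4^j}b_j(t')\\
+\int_{t'}^te^{-c(t-s)4^j}\Big(2^jV(s,2^{-j})^2+(k_j*|\rho|)(s,\xi(s))\Big)ds .
\end{multline}
\end{lem}

\begin{proof}
The rows of $y\mapsto K_{j,t-s}(\xi(s)-y)$ are curls of Schwartz fields. Cutting off the potentials, we approximate them by compactly supported divergence-free fields, for which the pressure term vanishes. The integrals of $|v|^2$ and $|\rho|$ on balls grow polynomially, so these rows are admissible test functions. This gives \eqref{duh1}. Next,
$$
(v-\dot\xi)\cdot\nabla v=\Div\big((v-\dot\xi)\otimes(v-\dot\xi)\big),\qquad \text{where }\Div(a\otimes b):=\textstyle\sum_i\partial_i(a_ib),
$$
so \eqref{duh2} follows from \eqref{kernel}. If $\dot\xi=v(s,\xi)$, we use \eqref{subadd} with $\ell=2^{-j}$ to obtain \eqref{duh3}.
\end{proof}

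By Peano's theorem and \eqref{growth}, a trajectory ends at every point. So \eqref{duh3} gives a bound for $b_j(t)$, in which $k_j*|\rho|\lesssim(1+2^j)\|\rho\|_3$. Our first application shows that $V(\cdot,1)$ controls the regularity of the velocity.

\begin{prop}\label{smooth}
Let $0<\tau<t$, $\tau\le1$ and $N_m:=\sup_{[t-\tau,t]}\|\rho\|_m$. Assume that
$$
\sup_{s\in[t-\tau,t]}V(s,1)\le M,\qquad N_3\le M,\qquad M^2\tau\le1 .
$$
\begin{enumerate}
\item We have $\sup_{j\ge0}2^jb_j(t)+\|\nabla v(t)\|_3\lesssim M\tau^{-1/2}$ and, for all $\ell>0$,
$$V(t,\ell)\lesssim M\tau^{-1/2}\ell+N_3\,\mu(\ell).$$
\item If $m>3$, then $\|\nabla v(t)\|_\infty\le CM\tau^{-1/2}+C_mN_m$.
\item If $v$ is axisymmetric, then $|\Gamma(t)|\le r^{-1/4}(1+r)^{-3/4}F$ with $\|F\|_3\lesssim M/\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $s\in[t-\tau/2,t]$ and $j\ge0$. By \eqref{osc}, $b_j(s)\lesssim M$. If $4^j\tau\ge1$, then \eqref{duh3} on $[t-\tau,s]$ gives
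$$
b_j(s)\lesssim Me^{-c\tau4^j/2}+2^{-j}(M^2+M)\lesssim M(2^j\sqrt\tau)^{-1}.
$$
By \eqref{osc}, $V(s,\ell)\lesssim M\mu(\ell/\sqrt\tau)$. Thus $v$ is log-Lipschitz on $[t-\tau/2,t]$, and it has there a flow of measure-preserving homeomorphisms. Moreover $V(s,2^{-j})^2\lesssim M^2(2^j\sqrt\tau)^{-1}$ if $4^j\tau\ge1$.

We insert this bound in \eqref{duh3} on $[t-\tau/2,t]$ and take the $\cL^q$ norm with respect to the end point $\xi(t)$. The maps $\xi(t)\mapsto\xi(s)$ preserve measure, so \eqref{young} yields
\begin{equation}\label{blocks}
\|\Delta_jv(t)\|_q\lesssim\frac{M}{1+4^j\tau}+N_m2^{-j(2-\frac3m+\frac3q)},\qquad j\ge0,\quad 3\le m\le q\le\infty .
\end{equation}
For $4^j\tau<1$ this is just $b_j\lesssim M$. Summing over $j$ and using \eqref{osc}, we get (1) and (2).

A smooth axisymmetric field $a$ satisfies $|\curl a|/r\lesssim\min(|\nabla^2a|,|\nabla a|/r)$. By \eqref{blocks} with $m=q=3$,
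$$
\frac{|\curl\Delta_jv|}{r}\le\frac{F_j}{1+2^jr}\le\frac{2^{-j/4}F_j}{r^{1/4}(1+r)^{3/4}},\qquad \|F_j\|_3\lesssim4^j\|\Delta_jv\|_3\lesssim M/\tau .
$$
Since $|\curl w|/r\lesssim M/(1+r)$, summation gives (3).
\end{proof}

For small $t$ we can take $\tau=t/2$ and $M=o(t^{-1/2})$. So for each solution there are $t_1\in(0,1]$ and $B>0$ such that
\begin{equation}\label{near0}
V(t,\ell)\le\frac{\ell}{4t}+B\mu(\ell),\qquad 0<t\le t_1,\quad \ell>0.
\end{equation}
The singularity at $t=0$ is handled by the following variant of Osgood's lemma.

\begin{lem}\label{osg}
Let $t_1\le1$, and let $Q$ be measurable on $(0,t_1]$ with
$$
0\le Q(t)\le B\sqrt t,\qquad Q(t)\le\int_0^t\Big(\frac{Q(s)}{4s}+B\mu(Q(s))\Big)ds .
$$
Then $Q=0$.
\end{lem}

\begin{proof}
Set $q(t)=\sup_{s\le t}Q(s)/\sqrt s$. Then $\mu(Q(s))\le\sqrt s\,(1+|\log s|)\mu(q(s))$, and so
$$
q(t)\le\frac12q(t)+B\int_0^t(1+|\log s|)\,\mu(q(s))\,ds .
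$$
Since $q$ is bounded and $\int_0^1d\ell/\mu(\ell)=\infty$, Osgood's lemma gives $q=0$.
\end{proof}

\begin{prop}\label{flow}
From each $a\in\RR^3$ starts at time $0$ a unique trajectory $\psi(\cdot,a)$ of $v$. The maps $\psi(t,\cdot)$ are measure-preserving homeomorphisms and $\rho(t)\circ\psi(t,\cdot)=\rho_0$. For $t\le T$,
\begin{equation}\label{displ}
|\psi(t,a)-a|\le C_T\sqrt t\,\jp a^\sigma,\qquad C_T^{-1}\jp a\le\jp{\psi(t,a)}\le C_T\jp a .
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{smooth}, $v$ is log-Lipschitz and $\nabla v\in\cL^3$, locally uniformly in $t>0$. Let $\psi(t,s,\cdot)$, $s,t>0$, be the flow from time $s$ to time $t$. We recall from DiPerna and Lions \cite[Section II]{DL} that, for a divergence-free field in $L^1_tW^{1,3/2}_{\rm loc}$ with at most linear growth, the $L^\infty_tL^3_{\rm loc}$ solutions of the transport equation are renormalized, and bounded solutions are determined by their initial value. Hence
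\begin{equation}\label{push}
\int\rho(t)g\,dx=\int\rho(s)\,g\circ\psi(t,s,\cdot)\,dx,\qquad g\in C_c(\RR^3).
\end{equation}
By \eqref{growth} and Gronwall's lemma, trajectories extend to $t=0$, are locally equicontinuous and satisfy \eqref{displ}. By \eqref{near0} and Lemma \ref{osg}, two trajectories with the same origin coincide. Ascoli's theorem now shows that, as $s\to0$, the maps $\psi(t,s,\cdot)$ converge locally uniformly to a map $\psi(t,\cdot)$. Their inverses converge locally uniformly as well, by \eqref{growth}. So the limit is a measure-preserving homeomorphism. It remains to let $s\to0$ in \eqref{push}, using that $\rho(s)\rightharpoonup\rho_0$ in $L^3_{\rm loc}$.
\end{proof}

\section{A priori estimates}

In this section $(v,\rho)$ is an axisymmetric solution which is continuous on $\RR_+$ with values in every $H^k$. We assume that
\begin{equation}\label{data}
\|v_0\|_\cX+\|\rho_0\|_3\le E_0,\qquad \|\Delta_jv_0\|_6\le2^{j/2}\alpha_j\quad(j\ge0),
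\end{equation}
where $E_0\ge1$ and $(\alpha_j)$ is a given sequence tending to zero. We denote by $C_0$ any constant depending only on $\sigma$, $E_0$ and $(\alpha_j)$. In particular no Sobolev norm enters the estimates. Note that $\|\rho(t)\|_3\le E_0$ for all $t$.

\subsection{Short time estimates}
We first adapt the argument of Kato \cite{Ka}.

\begin{prop}\label{short}
There are $t_0\in(0,1]$ and a bounded function $\kappa$ with $\kappa(0+)=0$, depending only on $\sigma$, $E_0$ and $(\alpha_j)$, such that
$$
\|v(t)\|_\cX\le C_0,\qquad\sqrt t\,V(t,1)\le\kappa(t),\qquad 0<t\le t_0 .
$$
\end{prop}

\begin{proof}
For $t\le1$ consider the continuous functions
$$
Y(t)=\sup_{s\le t}\big(s^{1/4}\|h(s)\|_6+s^{1/2}\|h(s)\|_\infty\big),\qquad Z(t)=\sup_{s\le t}\,\sup_{j<0}2^{j\sigma}b_j(s).
$$
We apply Lemma \ref{duh} with $t'=0$ along the trajectories of $w$, whose flow preserves measure. For these curves
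$$
\big(k_j*|v-\dot\xi|^2\big)(\xi)\lesssim(k_j*|h|^2)(\xi)+2^{-2j\sigma}Z^2 .
$$
For $j<0$ we have $k_j*|h|^2\lesssim\|h\|_6^2$ and $2^{j(1-2\sigma)}\le2^{-j\sigma}$, so
\begin{equation}\label{Z}
Z(t)\le C\big(E_0+\sqrt t\,Y(t)^2+tZ(t)^2\big).
\end{equation}
Summing \eqref{duh1} over $j\ge0$ we get
\begin{equation}\label{hq}
\|h(t)\|_q\le\|e^{t\Delta}h(0)\|_q+C\sum_{j\ge0}\int_0^te^{-c(t-s)4^j}2^j\big\|k_j*|h|^2\big\|_qds+C\sqrt t\,(Z(t)^2+E_0).
\end{equation}
By \eqref{young}, $\|k_j*|h|^2\|_q\lesssim2^{j/2}\|h\|_6\|h\|_q$ for $q=6$ and $q=\infty$. Also $\sum_j2^{3j/2}e^{-c\tau4^j}\lesssim\tau^{-3/4}$. Therefore
\begin{equation}\label{Y}
Y(t)\le Y_0(t)+CY(t)^2+Ct^{3/4}(Z(t)^2+E_0),
\end{equation}
where, by \eqref{data}, we can take
$$
Y_0(t)=C\sup_{s\le t}\sum_{j\ge0}\alpha_j\big((s4^j)^{1/4}+(s4^j)^{1/2}\big)e^{-cs4^j}.
$$
This function tends to zero with $t$. Since $Y(0)=0$, a continuity argument based on \eqref{Z} and \eqref{Y} gives $t_0$ such that $Z\le2CE_0$ and $Y\le2Y_0+C_0t^{3/4}$ on $[0,t_0]$. Then \eqref{hq} with $q=3$ and $\|k_j*|h|^2\|_3\lesssim\|h\|_6^2$ give $\|h(t)\|_3\le C_0$. Finally $V(t,1)\le2\|h(t)\|_\infty+CZ(t)$.
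\end{proof}

Combining Propositions \ref{short} and \ref{smooth}, we obtain
\begin{equation}\label{t0}
\begin{gathered}
V(s,\ell)\le C_0\ell^\sigma\quad(\ell\ge1,\ t_0/2\le s\le t_0),\qquad b_j(t_0)\le C_02^{-j\sigma}\quad(j\in\ZZ),\\
|\Gamma(t_0)|\le r^{-1/4}(1+r)^{-3/4}F,\qquad\|F\|_3\le C_0 .
\end{gathered}
\end{equation}

\subsection{Local estimates for the vorticity}
Given a point $(\bar r,\bar z)$ with $\bar r\ge0$, we write $d=|(r,z)-(\bar r,\bar z)|$ for the distance to it in the meridian half-plane. The oscillation of $v$ near the axis is measured by
$$
U(t,\delta):=\sup\big\{|v(t,x)-v(t,y)|:\ y\in(Oz),\ |x-y|\le4\delta\big\}.
$$
The next proposition is the main estimate of the paper.

\begin{prop}\label{vort}
Let $T\ge1$, $t\in[t_0,T]$, $L\ge4T$ and $\delta=L^{-1/2}$. Assume that
\begin{equation}\label{hyp}
\int_{t_0}^tV(s,L)\,ds\le L,\qquad\sup_{s\in[t_0,t]}\delta\,U(s,\delta)\le1 .
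\end{equation}
Then, for every $(\bar r,\bar z)$,
$$
\int_{d\le L}\Gamma(t,x)^2dx\le C_0T\,\frac{L^2\log L}{\bar r+L}.
$$
\end{prop}

\begin{proof}
\textbf{(1) The weight.} Let $(\bar r(s),\bar z(s))$ be the trajectory of $(v^r,v^z)$ which reaches $(\bar r,\bar z)$ at time $t$. At time $s$, let $d$ be the distance to this point, and set
$$
\Phi(s,x)=(1+d^2/L^2)^{-2},\qquad\lambda=\frac{L}{\bar r+L},\qquad D_s=\partial_s+v\cdot\nabla .
$$
A direct computation and \eqref{subadd} give
\begin{equation}\label{Phi}
|\nabla\Phi|\lesssim\frac{\Phi}{L+d},\qquad\partial_r\Phi\ge-\frac{4r}{L^2}\Phi,\qquad|D_s\Phi|\lesssim\frac{V(s,L)}L\,\Phi .
\end{equation}
Since $v^r$ vanishes on the axis, $|v^r|\le(1+r/L)V(s,L)$. By \eqref{hyp}, $L+\bar r(s)$ thus stays within a factor $e$ of $L+\bar r$. As $1+\bar r(s)/L\le(1+r/L)(1+d/L)$, it follows that
\begin{equation}\label{Phi2}
\Phi\lesssim\lambda\,(1+r/L)(1+d/L)^{-3}.
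\end{equation}
Let $\beta=r^{-1/2}(r+\delta)^{-3/2}$. Separating $r\le L$ from $r\ge L$, we find
\begin{align*}
\|\beta\Phi\|_{L^1}&\lesssim\lambda\iint\frac{1+r/L}{r+\delta}\,\frac{dr\,dz}{(1+d/L)^3}\lesssim\lambda L\log L,\\
\|\beta\Phi\|_{L^3}^3&\lesssim\lambda^3L\int_0^\infty\beta^3(1+r/L)^3\,r\,dr\lesssim\lambda^3L\delta^{-4}=\lambda^3L^3 .
\end{align*}
Splitting a function $F\in\cL^3$ into its $L^3$ and $L^\infty$ parts, we deduce
\begin{equation}\label{W1}
\int F^2\beta\,\Phi\,dx\lesssim\|F\|_3^2\,\lambda L\log L .
\end{equation}
For $k\in\ZZ$ introduce the cells
$$
\cC_k=\{r\le3\delta,\ |z-k\delta|\le\delta\},\qquad\cC_k^*=\{r\le3\delta,\ |z-k\delta|\le2\delta\}\subset B(k\delta e_z,4\delta),
$$
and set $\Phi_k=\sup_{\cC_k}\Phi$ and $m_k=\|\rho\|_{L^3(\cC_k^*)}$. On $\cC_k$ we have $\Phi\approx\Phi_k$. By \eqref{Phi2}, $\sum_k\Phi_k\lesssim\lambda L/\delta$ and $\sum_k\Phi_k^3\lesssim\lambda^3L/\delta$. Splitting $\rho$ in the same way and using H\"older's inequality in $k$, we get
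\begin{equation}\label{W2}
\delta^{-1}\sum_k\Phi_km_k^2\le C_0\,\delta^{-1}\Big(\lambda(L/\delta)^{1/3}+\delta^2\lambda L/\delta\Big)\le C_0\lambda L .
\end{equation}

\textbf{(2) The corrector.} Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Define
$$
f=\chi(r/\delta)\rho,\qquad G=\cN-\varphi_\delta*\cN,\qquad\zeta=\frac1r\partial_r(G*f),\qquad\eta=\Gamma+\zeta .
$$
By the mean value property, $G$ vanishes for $|x|\ge\delta$. Hence $\zeta$ vanishes for $r\ge3\delta$. Moreover $\|\nabla G\|_{L^1}\lesssim\delta$, and by the Calder\'on-Zygmund theorem $\nabla^2G*$ is bounded on $L^3$ uniformly in $\delta$. Since $|\zeta|\le|\nabla^2G*f|$,
\begin{equation}\label{zeta}
\|\zeta\|_{L^3(\cC_k)}\lesssim m_k,\qquad\int\zeta^2\Phi\,dx\lesssim\delta\sum_k\Phi_km_k^2\le C_0\lambda .
\end{equation}
On axisymmetric functions $(\Delta+\frac2r\partial_r)\frac1r\partial_r=\frac1r\partial_r\Delta$. Also $-\Delta G*f=f-\varphi_\delta*f$. So \eqref{Gam} becomes
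\begin{equation}\label{eta}
D_s\eta-\Big(\Delta+\frac2r\partial_r\Big)\eta=-\frac1r\partial_r(\rho-f)+S,\qquad S:=D_s\zeta-\frac1r\partial_r(\varphi_\delta*f).
\end{equation}
The function $S$ is supported in $\{r\le3\delta\}$.

\textbf{(3) The source inside the tube.} Set $\cD=\int(|\nabla\eta|^2+L^{-2}\eta^2)\,\Phi\,dx$. We claim that
\begin{equation}\label{S}
\Big|\int S\eta\,\Phi\,dx\Big|\le C_0(\lambda L\log L)^{1/2}\cD^{1/2}.
\end{equation}
Fix $s$ and $k$. The vector $v(s,k\delta e_z)$ is vertical; call it $c_ke_z$ and set $u=v-c_ke_z$. By \eqref{hyp}, $|v^r|\le|u|\le1/\delta$ on $\cC_k^*$. The equation for $\rho$ gives
$$
(\partial_s+c_k\partial_z)f=-\Div(uf)+\delta^{-1}\chi'(r/\delta)v^r\rho .
$$
Since $\partial_s+c_k\partial_z$ commutes with $\frac1r\partial_rG*$, we obtain
$$
S=\frac1r\partial_rg+\Div(u\zeta),\qquad g:=G*\Big(-\Div(uf)+\delta^{-1}\chi'(r/\delta)v^r\rho\Big)-\varphi_\delta*f .
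$$
On $\cC_k$ these convolutions involve only the values of $u$ and $\rho$ on $\cC_k^*$. By the properties of $G$,
$$
\|\nabla g\|_{L^3(\cC_k)}+\|u\zeta\|_{L^3(\cC_k)}\lesssim m_k/\delta .
$$
Let $(\chi_k(z))_k$ be a smooth partition of unity with $\chi_k$ supported in $|z-k\delta|\le\delta$ and $|\chi_k'|\lesssim1/\delta$. Set $\Psi=\chi_k\eta\Phi$. Hardy's inequality holds in the horizontal discs with the exponent $3/2<2$. With H\"older's inequality, it gives
\begin{align*}
\|\Psi/r\|_{L^{3/2}(\cC_k)}+\|\nabla\Psi\|_{L^{3/2}(\cC_k)}&\lesssim\|\nabla\Psi\|_{L^{3/2}(\cC_k)}+\delta^{-1}\|\Psi\|_{L^{3/2}(\cC_k)}\\
&\lesssim\delta^{1/2}\Phi_k\big(\|\nabla\eta\|_{L^2(\cC_k)}+\delta^{-1}\|\eta\|_{L^2(\cC_k)}\big).
\end{align*}
Integrating by parts in the term $\Div(u\zeta)$ only, we get
$$
\Big|\int S\Psi\,dx\Big|\lesssim\delta^{-1/2}m_k\Phi_k\big(\|\nabla\eta\|_{L^2(\cC_k)}+\delta^{-1}\|\eta\|_{L^2(\cC_k)}\big).
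$$
We sum over $k$ and use the Cauchy-Schwarz inequality and \eqref{W2}. The claim \eqref{S} is then reduced to
\begin{equation}\label{loghardy}
\delta^{-2}\int_{r\le3\delta}\eta^2\Phi\,dx\lesssim\cD\log L .
\end{equation}
For $r\le r'\le L$ we have $|\eta(r,z)-\eta(r',z)|^2\le\log(L/r)\int_0^L|\partial_r\eta|^2\varrho\,d\varrho$. Averaging over $r'\in[L/2,L]$ gives, for $r\le3\delta$,
$$
\eta(r,z)^2\lesssim\log(2L/r)\int_0^L\big(|\partial_r\eta|^2+L^{-2}\eta^2\big)(\varrho,z)\,\varrho\,d\varrho .
$$
For fixed $z$ the weight $\Phi$ varies by a bounded factor on $r\le L$. Integration over $\{r\le3\delta\}$ yields \eqref{loghardy}.

\textbf{(4) The weighted estimate.} We multiply \eqref{eta} by $\eta\Phi$ and integrate. By \eqref{Phi},
$$
\int\frac2r\,\eta\,\partial_r\eta\,\Phi\,dx=-2\pi\int(\eta^2\Phi)_{|r=0}\,dz-\int\eta^2\frac{\partial_r\Phi}r\,dx\le\frac4{L^2}\int\eta^2\Phi\,dx .
$$
The function $\rho-f$ vanishes for $r\le\delta$, and $r^{-2}\lesssim\beta$ for $r\ge\delta$. So by \eqref{W1},
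$$
-\int\frac1r\partial_r(\rho-f)\,\eta\Phi\,dx=\int\frac{\rho-f}r\,\partial_r(\eta\Phi)\,dx\le C_0(\lambda L\log L)^{1/2}\cD^{1/2}.
$$
Together with \eqref{Phi}, \eqref{S} and Young's inequality, this gives
$$
\frac d{ds}\int\eta^2\Phi\,dx\le C\Big(\frac{V(s,L)}L+\frac1{L^2}\Big)\int\eta^2\Phi\,dx+C_0\lambda L\log L .
$$
At time $t_0$ the integral is at most $C_0\lambda L\log L$, by \eqref{t0}, \eqref{W1} and \eqref{zeta}. By Gronwall's lemma and \eqref{hyp}, it is at most $C_0T\lambda L\log L$ at time $t$. We conclude with \eqref{zeta}, since $\Phi\ge1/4$ on $\{d\le L\}$.
\end{proof}

To return to the velocity we use a truncated Biot-Savart law. We write $v_\ell=\varphi_\ell*v$.

\begin{prop}\label{biot}
Let $0<\varepsilon\le\ell$, let $x$ have meridian coordinates $(\bar r,\bar z)$, and let $\mathcal G=\int_{d\le\ell}\Gamma^2dy$. Then
$$
|(v_\varepsilon-v_\ell)(x)|^2\lesssim\mathcal G\,\big(\bar r\log(2\ell/\varepsilon)+\ell\big),\qquad
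|\nabla(v_\varepsilon-v_\ell)(x)|^2\lesssim\mathcal G\,\frac{\bar r+\varepsilon}{\varepsilon^2}.
$$
\end{prop}

\begin{proof}
Let $J=(\varphi_\varepsilon-\varphi_\ell)*\cN$. This function vanishes outside $B(0,\ell)$, and $|\nabla^nJ(y)|\lesssim(|y|+\varepsilon)^{-n-1}$ for $n=1,2$. Since $-\Delta v=\curl\omega$, we have $v_\varepsilon-v_\ell=\curl(J*\omega)$. Let $y$ have coordinates $(r,\theta,z)$, where $\theta\in[-\pi,\pi]$ is measured from the meridian half-plane of $x$. Then $|x-y|\ge d$ and $|x-y|\gtrsim r|\theta|$. Hence
$$
\int_{-\pi}^\pi\frac{r\,d\theta}{(|x-y|+\varepsilon)^{n+1}}\lesssim\frac1{(d+\varepsilon)^n}.
$$
As $|\omega|=r|\Gamma|$ and $r\le\bar r+d$, we obtain
$$
|\nabla^{n-1}(v_\varepsilon-v_\ell)(x)|\lesssim\iint_{d\le\ell}\frac{r|\Gamma|}{(d+\varepsilon)^n}\,dr\,dz
\lesssim\mathcal G^{1/2}\Big(\int_0^\ell\frac{(\bar r+\varrho)\,\varrho\,d\varrho}{(\varrho+\varepsilon)^{2n}}\Big)^{1/2}.
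$$
The two estimates are the cases $n=1$ and $n=2$.
\end{proof}

\subsection{Global estimates}
We now show that the assumptions \eqref{hyp} propagate if $L$ grows fast enough.

\begin{prop}\label{global}
For $T\ge1$, $t\in[t_0,T]$ and $\ell\ge1$,
$$
V(t,\ell)\le\ell^\sigma\exp\exp(C_0T^{3/2}).
$$
\end{prop}

\begin{proof}
Let $\Lambda$ be a large constant, to be chosen in terms of $\sigma$, $E_0$ and $(\alpha_j)$ only. The constants $C_0$ below do not depend on $\Lambda$ or $T$. Set $A=\Lambda\sqrt T$ and define $L(t)$ and $\delta(t)$ by
$$
\dot L=\Lambda A\,L\log L,\qquad L(t_0)=A^5,\qquad\delta=L^{-1/2}.
$$
Note that $L\ge 4T$. Since $v$ is smooth and bounded, the function
$$
H(t)=\sup_{\nu\ge1}\frac{V(t,\nu L(t))}{A\,\nu^\sigma L(t)\log L(t)}+\delta(t)\,U(t,\delta(t))
$$
is continuous. By \eqref{t0}, $H(t_0)\le1/2$ for large $\Lambda$. Assume that $H\le1$ on $[t_0,t]$ for some $t\le T$. We shall prove that $H(t)\le1/2$. From now on $L=L(t)$, $\delta=\delta(t)$ and $\varepsilon=L^{-3}$.

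For $s\in[t_0,t]$ and $\ell\ge L$ we have $V(s,\ell)\le A\ell^\sigma L(s)^{1-\sigma}\log L(s)$. For $a>0$ we also have $\int_{t_0}^tL(s)^a\log L(s)\,ds\le L^a/(a\Lambda A)$. Therefore
\begin{equation}\label{ints}
\int_{t_0}^tV(s,L)\,ds\le\frac L{(1-\sigma)\Lambda},\qquad
\int_{t_0}^tV(s,\ell)^2ds\lesssim\sqrt T\Big(\frac\ell L\Big)^{2\sigma}L^2\log L .
\end{equation}
Furthermore $U(s,\delta)\le U(s,\delta(s))\le1/\delta(s)\le1/\delta$. So \eqref{hyp} holds when $\Lambda$ is large. We estimate separately the three terms of
$$
v=(v-v_\varepsilon)+(v_\varepsilon-v_L)+v_L .
$$

\textbf{(1) Small scales.} Let $M=AL\log L$ and $\tau=M^{-2}$. For large $\Lambda$ we have $\tau\le t_0/2$, $M\ge E_0$ and $V(\cdot,1)\le M$ on $[t_0/2,t]$. Since $A\le L^{1/5}$, Proposition \ref{smooth} gives
$$
\|(v-v_\varepsilon)(t)\|_\infty\le V(t,\varepsilon)\le CM^2\varepsilon+C_0\mu(\varepsilon)\le1 .
$$

\textbf{(2) Intermediate scales.} By Propositions \ref{vort} and \ref{biot},
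$$
\|(v_\varepsilon-v_L)(t)\|_\infty\le C_0\sqrt T\,L\log L .
$$

\textbf{(3) Large scales.} Put $n_j=2^jL$. We apply \eqref{duh3} on $[t_0,t]$, bound the exponentials by one, and use \eqref{t0} and \eqref{ints} with $\ell=\max(L,2^{-j})$. This gives, for all $j\in\ZZ$,
\begin{align*}
b_j(t)&\le C_02^{-j\sigma}+C_0T(1+2^j)+C\sqrt T\,n_j\max(1,n_j^{-2\sigma})\,L\log L\\
&\le C_0\sqrt T\max(n_j,n_j^{-\sigma})\,L\log L .
\end{align*}
Writing $\varphi_L*\Delta_jv=\Delta\varphi_L*\Delta^{-1}\Delta_jv$, we see that $\|\varphi_L*\Delta_jv\|_\infty\lesssim n_j^{-2}b_j$. Hence, if $\nu\ge1$ and $|x-y|\le\nu L$, \eqref{series} yields
$$
|v_L(t,x)-v_L(t,y)|\lesssim\sum_j\min(\nu n_j,1,n_j^{-2})\,b_j(t)\le C_0\sqrt T\,\nu^\sigma L\log L .
$$
These three steps show that the first term of $H(t)$ is at most $C_0/\Lambda$.

\textbf{(4) Near the axis.} At the points with $r\le4\delta$, Propositions \ref{vort} and \ref{biot} give
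$$
|v_\varepsilon-v_\delta|+\delta|\nabla(v_\delta-v_L)|\le C_0\sqrt{TL\delta}\,\log L=C_0\sqrt T\,L^{1/4}\log L .
$$
Moreover $\|\nabla v_L\|_\infty\lesssim V(t,L)/L\le A\log L$. With step (1), we get
$$
\delta\,U(t,\delta)\le C_0AL^{-1/4}\log L\le C_0L^{-1/20}\log L .
$$

Since $L\ge\Lambda^5$, we obtain $H(t)\le1/2$ when $\Lambda$ is large enough. By continuity, $H\le1$ on $[t_0,T]$. So $V(t,\ell)\le\ell^\sigma AL(T)\log L(T)$ for all $\ell\ge1$. The proposition follows, because $\log L(T)\le5e^{\Lambda^2T^{3/2}}\log A$.
\end{proof}

\section{Proof of the main result}

\subsection{Existence}
We approximate the data by smooth decaying data, keeping the symmetry and the bounds \eqref{data}.

\begin{lem}\label{approx}
Let $(v_0,\rho_0)$ be as in Theorem \ref{thm1}. There are axisymmetric Schwartz data $(v_{0,n},\rho_{0,n})$, with $\Div v_{0,n}=0$, which satisfy \eqref{data} with $E_0$ and $(\alpha_j)$ independent of $n$. Moreover $\rho_{0,n}\to\rho_0$ in $L^3_{\rm loc}$, and $\Delta_jv_{0,n}\to\Delta_jv_0$ locally uniformly for each $j\in\ZZ$.
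\end{lem}

\begin{proof}
Take $\rho_{0,n}=\varphi_{1/n}*(\mathbf 1_{|x|\le n}\rho_0)$. The $L^3$ part of $v_0$ can be chosen arbitrarily small, so $2^{-j/2}\|\Delta_jv_0\|_6\to0$ as $j\to+\infty$.

Let $a_j=(-\Delta)^{-1}\curl\Delta_jv_0$. This field has the form $a_j^\theta(r,z)e_\theta$, and $\curl a_j=\Delta_jv_0$. Also $\|a_j\|_q\lesssim2^{-j}\|\Delta_jv_0\|_q$. Let $\vartheta$ be a real radial Schwartz function with $\vartheta(0)=1$ and spectrum in the unit ball. For $n\ge2$ set
$$
\vartheta_n=\vartheta(8^{-n}\cdot),\qquad v_{0,n}=\sum_{|j|\le n}\curl(\vartheta_na_j).
$$
This is an axisymmetric divergence-free Schwartz field. The spectrum of $\vartheta_na_j$ lies in a slightly enlarged annulus of size $2^j$, so
$$
\|\Delta_iv_{0,n}\|_q\lesssim\sum_{|j-i|\le3}\|\Delta_jv_0\|_q .
$$
This gives the second condition of \eqref{data}. For the same reason, the sum of the terms with $j<0$ is bounded in $\dot C^\sigma$. The sum of the other terms is
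$$
\vartheta_n\sum_{0\le j\le n}\Delta_jv_0+\nabla\vartheta_n\wedge\sum_{0\le j\le n}a_j .
$$
The first part is bounded in $\cL^3$ and the second is $O(n8^{-n})$ in $L^\infty$. Finally, each block $\Delta_iv_{0,n}$ involves a fixed finite set of indices $j$, and $\vartheta_n\to1$ boundedly and locally uniformly. This gives the convergence of the blocks.
\end{proof}

By the theorem of Hmidi and Rousset \cite[Theorem 1.2]{HR}, axisymmetric data with $v_0\in H^1$, $\omega_0/r\in L^2$ and $\rho_0\in L^2\cap B^0_{3,1}$ generate a unique global solution with $v\in C(\RR_+;H^1)\cap L^1_{\rm loc}(\RR_+;B^1_{\infty,1})$. As noted there, this Lipschitz bound propagates higher Sobolev regularity; see also \cite{Li}. So the data of Lemma \ref{approx} give global axisymmetric solutions to which Section 4 applies, uniformly in $n$.

We change the frame of the $n$-th solution by \eqref{gal}, where $\xi(0)=0$ and $\dot\xi=(\varphi*v)(t,\xi)-\int\varphi v_0$. By symmetry $\xi$ stays on the axis. We obtain axisymmetric solutions $(v^n,\rho^n)$ with
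$$
\int\varphi\,v^n(t)\,dx=\int\varphi\,v_0\,dx,\qquad\Delta_jv^n(0)=\Delta_jv_{0,n},\qquad\rho^n(0)=\rho_{0,n}.
$$
The change of frame does not affect $V$, $b_j$, $\|v\|_\cX$ or $\|\rho\|_3$. By Propositions \ref{short} and \ref{global}, the conditions of Definition \ref{def} hold uniformly in $n$, and so does \eqref{growth}.

By the equation, $\partial_t\Delta_jv^n$ is locally bounded on $\RR_+\times\RR^3$, uniformly in $n$. After a diagonal extraction, each sequence $(\Delta_jv^n)_n$ converges locally uniformly. On $[0,T]$ we have $b_j\le C_T2^{-j\sigma}$ for $j<0$ and $b_j\le C_T2^j$ for $j\ge0$. On compact subsets of $(0,\infty)$, Proposition \ref{smooth} improves the last bound to $O(2^{-j})$. So by \eqref{series}, $v^n$ converges in $C([0,T];\mathcal S')$ and locally uniformly on $(0,\infty)\times\RR^3$, and the limit $v$ satisfies $v(0)=v_0$.

The sequence $\rho^n$ is bounded in $\cL^3$ and $\partial_t\rho^n$ is bounded in $W^{-1,3/2}_{\rm loc}$. After a further extraction, $\rho^n(t)\rightharpoonup\rho(t)$ in $L^3_{\rm loc}$, locally uniformly in $t$. We can then pass to the limit in the density equation and in the curl of the velocity equation. The pressure is given by de Rham's theorem. The bounds pass to the limit, so $(v,\rho)$ is an axisymmetric normalized solution which satisfies the estimates of Propositions \ref{short} and \ref{global}.

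By Proposition \ref{flow}, $\rho$ is transported by the flow, and so $\|\rho(t)\|_m=\|\rho_0\|_m$. The remaining bounds of Theorem \ref{thm1} follow from Proposition \ref{smooth}, applied with
$$M=1+\|\rho_0\|_3+\sup_{[t/2,t]}V(\cdot,1),\qquad \tau=\min(t/2,M^{-2}).$$
For $\omega/r$ we use that $r^{-1/4}$ belongs to $L^6(B(x,1))$, uniformly in $x$.

\subsection{Uniqueness}
Let $(v^1,\rho^1)$ and $(v^2,\rho^2)$ be normalized solutions with the same data, and let $\psi^1,\psi^2$ be their flows. Solutions are continuous in $\mathcal S'$, and Definition \ref{def} is stable under forward time shifts. It is therefore enough to prove that they agree on some interval $[0,t_1]$. We take $t_1\le1$ so small that \eqref{near0} holds for $v^2$. The constants may now depend on the two solutions, but not on $t_1$.

As in the method of Loeper \cite{Lo}, we compare the densities through the flows. Let $u=v^1-v^2$ and
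$$
D(t)=\sup_x\frac{|u(t,x)|}{\jp x^\sigma},\qquad Q(t)=\sup_{s\le t}\,\sup_a\frac{|\psi^1(s,a)-\psi^2(s,a)|}{\jp a^\sigma}.
$$
By \eqref{growth} and \eqref{displ}, $D(t)\lesssim t^{-1/2}$ and $Q(t)\lesssim\sqrt t$. Subtracting the equations of the flows and using \eqref{near0}, we get
\begin{equation}\label{Q}
Q(t)\le\int_0^t\Big(CD(s)+\frac{Q(s)}{4s}+C\mu(Q(s))\Big)ds .
\end{equation}

To estimate $D$, fix $(t,x)$ and let $\xi$ be the trajectory of $w^1=S_0v^1$ with $\xi(t)=x$. Then $\jp{\xi(s)}\lesssim\jp x$, and so
\begin{equation}\label{peetre}
\jp y^\sigma\lesssim(\jp x+2^{-j})^\sigma\,(1+2^j|y-\xi(s)|).
\end{equation}
We subtract the identities \eqref{duh1} for the two solutions, both written along $\xi$:
$$
\Delta_ju(t,x)=\int_0^tK_{j,t-s}*\big((\rho^1-\rho^2)e_z-\Div P\big)(s,\xi(s))\,ds,
$$
where
$$
P=\big(v^1-w^1(s,\xi(s))\big)\otimes u+u\otimes\big(v^2-w^2(s,\xi(s))\big).
$$
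The same identity holds for $\nabla\Delta_ju$, with $\nabla K_{j,t-s}$ in place of $K_{j,t-s}$. We have
$$
|P(s,y)|\lesssim\big(|h^1(s,y)|+|h^2(s,y)|+|y-\xi(s)|^\sigma\big)D(s)\jp y^\sigma .
$$
Set $\gamma=1+\|h^1\|_6+\|h^2\|_6$. By \eqref{kernel}, \eqref{peetre} and \eqref{young},
$$
|K_{j,t-s}*\Div P|(s,\xi(s))\lesssim e^{-c(t-s)4^j}(\jp x+2^{-j})^\sigma\big(2^{3j/2}+2^{j(1-\sigma)}\big)\gamma(s)D(s).
$$
For the density, Proposition \ref{flow} gives, with $K=K_{j,t-s}$,
$$
K*(\rho^1-\rho^2)(s,\xi)=\int\rho_0(a)\Big(K\big(\xi-\psi^1(s,a)\big)-K\big(\xi-\psi^2(s,a)\big)\Big)da .
$$
By \eqref{kernel},
$$
|K(y_1)-K(y_2)|\lesssim e^{-c(t-s)4^j}\min(1,2^j|y_1-y_2|)\sum_{i=1,2}\frac{k_j(y_i)}{1+2^j|y_i|}.
$$
In our case the minimum is at most $\jp a^\sigma\min(1,2^jQ(s))$, and $\jp a\lesssim\jp{\psi^i(s,a)}$. Changing variables by $\psi^i$ in the $i$-th term and using \eqref{peetre} and \eqref{young}, we obtain
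$$
|K*(\rho^1-\rho^2)|(s,\xi(s))\lesssim e^{-c(t-s)4^j}(\jp x+2^{-j})^\sigma(1+2^j)\min(1,2^jQ(s)).
$$
Altogether,
$$
|\Delta_ju(t,x)|+2^{-j}|\nabla\Delta_ju(t,x)|\lesssim(\jp x+2^{-j})^\sigma I_j(t),
$$
with
$$
I_j(t)=\int_0^te^{-c(t-s)4^j}\Big(\big(2^{3j/2}+2^{j(1-\sigma)}\big)\gamma D+(1+2^j)\min(1,2^jQ)\Big)ds .
$$
It follows that $|\Delta_ju(t,x)-\int\varphi\Delta_ju(t)|\lesssim\jp x^\sigma I_j(t)$. For this we use the bound on $\Delta_ju$ if $2^{-j}\le\jp x$, and the bound on its gradient otherwise. Both solutions are normalized, so $\int\varphi\,u(t)=0$, and \eqref{series} gives
$$
D(t)\lesssim\sum_jI_j(t)\lesssim\int_0^t(t-s)^{-3/4}\gamma(s)D(s)\,ds+\mu(Q(t)).
$$
Now $\|h^i\|_6^2\le\|h^i\|_3\|h^i\|_\infty$, so $s^{1/4}\gamma(s)\to0$ as $s\to0$ by Definition \ref{def} and \eqref{osc}. If $t_1$ is small enough, the bounded function $D^*(t)=\sup_{s\le t}\sqrt s\,D(s)$ therefore satisfies
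$$
D^*(t)\le\frac12D^*(t)+C\sqrt t\,\mu(Q(t)),\qquad 0<t\le t_1 .
$$
Hence $D\lesssim\mu(Q)$. Inserting this in \eqref{Q} and applying Lemma \ref{osg}, we get $Q=0$ and then $D=0$ on $(0,t_1]$. The velocities and the flows coincide, and so do the densities by Proposition \ref{flow}. Theorem \ref{thm1} is proved. \qed

\end{document}
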